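\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{{\mathfrak m}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\div}{{\rm div}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\Fl}{{\sf Fl}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\CAT}{{\sf CAT}}
\newcommand{\KS}[1]{{\sf KS}_{#1}^p}
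\newcommand{\KSt}[1]{{\sf KS}_{#1}^2}
\newcommand{\F}{\mathscr F}
\DeclareMathOperator*{\esssup}{ess-sup}

\begin{document}

\title{Korevaar-Schoen's directional energy via the generator of the flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the triangle inequality and of the parallelogram identity, both due to Gigli and Tyulenev, for the directional energies of metric-valued maps on $\RCD(K,\infty)$ spaces.

The main point is that the generator in $L^1$ of a Regular Lagrangian Flow is linear in the vector field. We deduce this from uniqueness for the continuity equation and an integration by parts. The proof needs no stability or product formula for flows, no theory of metric-valued Sobolev curves and no pullback of modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To extend the theory of harmonic maps of Eells-Sampson \cite{ES64} to singular targets, Korevaar-Schoen \cite{KS93} defined the energy of a map $u$ from a manifold to a metric space in the direction of a vector field $Z$. One measures how far $u$ moves along the flow of $Z$, and obtains in the limit a density $|\d u(Z)|$. A basic result of their theory is that, for $\CAT(0)$ targets, $|\d u(Z)|^2$ is a quadratic form in $Z$.

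Gigli-Tyulenev \cite{GT21} extended this to maps defined on an open subset $\Omega$ of an $\RCD(K,\infty)$ space, using the Regular Lagrangian Flows of \cite{Ambrosio04}, \cite{AT14}. Let $\KS Z(\Omega,\Y_{\bar y})$ be the space of $\Y$-valued maps with finite $p$-energy along $Z$. Their main theorem, with the results needed to state it, says that for regular vector fields and $p\in(1,\infty)$:
\begin{itemize}
\item[i)] The energy of $u\in\KS Z(\Omega,\Y_{\bar y})$ has a density $|\d u(Z)|^p$, see Theorem \ref{thm:density}.
\item[ii)] Finite energy along $Z_1$ and $Z_2$ implies finite energy along $\alpha_1Z_1+\alpha_2Z_2$, and
\[
|\d u(\alpha_1Z_1+\alpha_2Z_2)|\leq|\alpha_1|\,|\d u(Z_1)|+|\alpha_2|\,|\d u(Z_2)|,
\]
see Theorem \ref{thm:triangle}. No control on $u$ in other directions is assumed.
\item[iii)] If $p=2$ and $\Y$ is universally infinitesimally Hilbertian, as separable $\CAT(0)$ spaces are by \cite{DMGPS21}, then
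\begin{equation}\label{eq:par}
|\d u(Z_1+Z_2)|^2+|\d u(Z_1-Z_2)|^2=2\big(|\d u(Z_1)|^2+|\d u(Z_2)|^2\big),
\end{equation}
see Theorem \ref{thm:par}.
\end{itemize}
The purpose of this note is to give a simpler proof of these statements. No result of \cite{GT21} is used. Besides textbook facts on semigroups and Sobolev functions, we rely only on the well-posedness theorem of Ambrosio-Trevisan \cite{AT14}, which is needed to define the energy in the first place.

The difficulty lies in $(ii)$: one has to relate the flow of $Z_1+Z_2$ to those of $Z_1$ and $Z_2$, for functions which are differentiable only along the latter two. In \cite{GT21}, the only earlier proof in this generality that we know of, this is done by proving a stability theorem for flows of time dependent vector fields, deducing a Trotter-Kato formula from it, and differentiating along the alternating flows. We compare the generators $A_Z$ of the semigroups $h\mapsto h\circ\Fl^Z_t$ on $L^1$ instead. The operators $A_{Z_1+Z_2}$ and $A_{Z_1}+A_{Z_2}$ agree on Lipschitz functions. These form a core for the first operator, by uniqueness for the continuity equation, while the second is dissipative up to a constant, by integration by parts. Hence the first extends the second (Theorem \ref{thm:linear}).

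The generator also takes care of $(i)$. Applied to the functions $f\circ u$, with $f:\Y\to\R$ Lipschitz, it yields the density as a supremum of scalar derivatives. This replaces the analysis of Sobolev curves in $\Y$ and in $L^p(\X,\Y)$ made in \cite{GT21}.

For $(iii)$ we keep the idea of \cite{GT21} of arguing by duality with the Sobolev functions on $\Y$. We equip $\Y$ with the image of the reference measure, rather than with the images of the various energy measures. There is then a single Sobolev space on $\Y$, no care is needed on the set $\{|\d u(Z)|=0\}$, and \eqref{eq:par} comes from the Cauchy-Schwarz inequality in $\R^2$. The stability theorems and the module-valued differential constructed in \cite{GT21} have their own interest; we neither use nor reprove them.

Several of our ingredients have precedents. The link between uniqueness for transport equations and approximation by smooth functions was established in $\R^d$ by Bouchut-Crippa \cite{BC06}; see \cite{GKPZ26} for a recent operator-theoretic treatment of divergence-free fields. Our integration by parts is a form of the renormalization of DiPerna-Lions \cite{DPL89}, and the maximality of generators among dissipative operators is classical \cite{EN00}. Studying metric-valued maps by post-composition goes back to Ambrosio \cite{Ambrosio90} and Reshetnyak \cite{Res97}, and versions of formula \eqref{eq:sup} appear in \cite{GT21} and \cite{GT21b}. A two-parameter computation similar to our last one is used in \cite{NPS25} in the opposite direction, to prove infinitesimal Hilbertianity.

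\bigskip

We conclude with a comment on the hypotheses. Regularity of a vector field involves a one-sided bound on its divergence, so it is preserved by sums but not always by differences. Since $|\d u(Z)|$ is defined only for regular $Z$, it is implicit in \eqref{eq:par} that $Z_1-Z_2$ is regular. This is all we ask, whereas the argument in \cite{GT21} goes through the flow of $-Z_2$. Remark \ref{rem:nonreg} shows that even this can be dropped, once the term $|\d u(Z_1-Z_2)|$ is given a meaning.

\section{Preliminaries}

\subsection{Sobolev calculus}\label{se:sob}

Let $(\Y,\sfd_\Y)$ be a metric space. We write $\Lip_{bs}(\Y)$ for the real valued Lipschitz functions with bounded support, $\Lip(f)$ for the Lipschitz constant of $f$, and $\lip f(y):=\limsup_{z\to y}|f(z)-f(y)|/\sfd_\Y(z,y)$, which is $0$ at isolated points.

Suppose that $\Y$ is complete and separable, and let $\mu$ be a non-zero finite Borel measure on it. Every $f\in\Lip_{bs}(\Y)$ belongs to $W^{1,2}(\Y,\sfd_\Y,\mu)$. By the definition of this space via relaxation (see \cite{AGS14}), the minimal weak upper gradient satisfies $|Df|\leq\Lip(f)$, and
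\begin{equation}\label{eq:relax}
\text{there is $(f_n)\subset\Lip_{bs}(\Y)$ such that $f_n\to f$ and $\lip f_n\to|Df|$ in $L^2(\mu)$.}
\end{equation}
If $W^{1,2}(\Y,\sfd_\Y,\mu)$ is a Hilbert space, then all $f,g$ in it satisfy (see \cite[Section 4.3]{Gigli15})
\begin{equation}\label{eq:hilb}
|D(f+g)|^2+|D(f-g)|^2=2|Df|^2+2|Dg|^2\qquad\mu\text{-a.e.}
\end{equation}
As in \cite{GT21}, a complete and separable space $\Y$ is called \emph{universally infinitesimally Hilbertian} if $W^{1,2}(\Y,\sfd_\Y,\mu)$ is Hilbert for every Radon measure $\mu$ which is finite on bounded sets.

\subsection{Regular Lagrangian Flows}

From now on $(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space, with $\mm$ finite on bounded sets, and $L^q:=L^q(\mm)$. For vector fields on $\X$ we follow \cite{Gigli18}. A vector field $Z$ is \emph{regular} if $Z\in L^\infty\cap W^{1,2}_C(T\X)$, it has a divergence $\div Z\in L^2$, and $(\div Z)^-\in L^\infty$. In particular
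\begin{equation}\label{eq:div}
\int\d f(Z)\,\d\mm=-\int f\,\div Z\,\d\mm\qquad\forall f\in\Lip_{bs}(\X).
\end{equation}
Each of our statements involves finitely many regular vector fields. We denote by $c>0$ a constant such that $|Z|\leq c$ and $\div Z\geq-c$ for all of them, and put $\lambda:=c+1$.

We recall the well-posedness theorem of \cite{AT14}; see Theorems 5.4 and 8.3 and Section 9 there, and \cite{GR18} for the formulation in terms of $W^{1,2}_C(T\X)$.

\begin{theorem}[Ambrosio-Trevisan]\label{thm:AT}
A regular vector field $Z$ has an essentially unique Regular Lagrangian Flow $\Fl=\Fl^Z:[0,\infty)\times\X\to\X$, and the following hold.
\begin{itemize}
\item[i)] For $\mm$-a.e.\ $x$ the curve $t\mapsto\Fl_t(x)$ is $c$-Lipschitz and starts at $x$. For $s,t\geq0$ we have $(\Fl_t)_*\mm\leq e^{ct}\mm$ and $\Fl_{t+s}=\Fl_t\circ\Fl_s$ $\mm$-a.e.
\item[ii)] For $f\in\Lip_{bs}(\X)$ and $t\geq 0$ we have $f\circ\Fl_t-f=\int_0^t\d f(Z)\circ\Fl_s\,\d s$ $\mm$-a.e.
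\item[iii)] Let $(\rho_t)_{t\in[0,1]}$ be a weakly$^*$ continuous curve in $L^\infty$, bounded in $L^1\cap L^\infty$, which solves the continuity equation
\[
\frac{\d}{\d t}\int f\rho_t\,\d\mm=\int\d f(Z)\rho_t\,\d\mm\quad\text{in the sense of distributions,}\qquad\forall f\in\Lip_{bs}(\X).
\]
Then $\rho_t\mm=(\Fl_t)_*(\rho_0\mm)$ for every $t\in[0,1]$.
\end{itemize}
\end{theorem}
No sign condition is imposed in $(iii)$. Indeed, \cite[Theorem 5.4]{AT14}, with $q=2$ and $r=s=4$, gives uniqueness among all weakly continuous solutions bounded in $L^2\cap L^4$, and by $(i)$ and $(ii)$ the push-forward is one of them.

For a function $h$ and $t>0$ we put
\[
\delta_th:=\frac{h\circ\Fl_t-h}{t},\qquad M_th:=\frac1t\int_0^th\circ\Fl_s\,\d s.
\]
By $(i)$, the maps $h\mapsto h\circ\Fl_t$ form a semigroup on $L^q$, $q\in[1,\infty)$, with norms at most $e^{ct/q}$. It is strongly continuous, as one sees on the dense subspace $\Lip_{bs}(\X)$. Thus $M_t$ is a bounded operator on $L^q$ and $M_th\to h$ in $L^q$ as $t\downarrow0$.

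Let $A_Z$ be the generator of this semigroup on $L^1$. In other words, $h\in D(A_Z)$ if $h\in L^1$ and $\delta_th$ has a limit $A_Zh$ in $L^1$ as $t\downarrow0$. By $(ii)$ we have $\Lip_{bs}(\X)\subset D(A_Z)$, with $A_Zf=\d f(Z)$. We use the following facts, valid for any strongly continuous semigroup \cite[Section II.1]{EN00}. The graph of $A_Z$ is a closed, hence weakly closed, subspace of $L^1\times L^1$. It holds
\begin{equation}\label{eq:mean}
\delta_th=A_ZM_th\quad\forall h\in L^1,\qquad\qquad\delta_th=M_tA_Zh\quad\forall h\in D(A_Z).
\end{equation}
Finally, $\lambda-A_Z:D(A_Z)\to L^1$ is bijective, with inverse
\[
R_Zh=\int_0^\infty e^{-\lambda t}\,h\circ\Fl_t\,\d t.
\]
This formula and the choice of $\lambda$ show that $R_Z$ increases neither the $L^1$ norm nor the $L^\infty$ norm.

\section{The generator of a Regular Lagrangian Flow}

\subsection{Linearity in the vector field}

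We first show that $\Lip_{bs}(\X)$ is a core for $A_Z$.

\begin{lemma}\label{le:core}
Let $Z$ be regular. Then $(\lambda-A_Z)\Lip_{bs}(\X)$ is dense in $L^1$. Consequently, for every $h\in D(A_Z)$ there is $(f_n)\subset\Lip_{bs}(\X)$ with $f_n\to h$ and $\d f_n(Z)\to A_Zh$ in $L^1$.
\end{lemma}
\begin{proof}
Let $N\subset L^\infty$ be the annihilator of $(\lambda-A_Z)\Lip_{bs}(\X)$; we need to prove that $N=\{0\}$. If $\sigma\in N\cap L^1$, then $\rho_t:=e^{\lambda t}\sigma$ solves the continuity equation. Hence $e^\lambda\sigma\mm=(\Fl_1)_*(\sigma\mm)$ by Theorem \ref{thm:AT}, so that $e^\lambda\|\sigma\|_{L^1}\leq\|\sigma\|_{L^1}$ and $\sigma=0$.

Now let $\rho\in N$ and $\chi\in\Lip_{bs}(\X)$, and put $g:=\rho\,\d\chi(Z)\in L^1\cap L^\infty$. The adjoint $R_Z^*:L^\infty\to L^\infty$ does not increase the $L^\infty$ and $L^1$ norms either, so $R_Z^*g\in L^1\cap L^\infty$. For $f\in\Lip_{bs}(\X)$, the function $\rho$ annihilates $(\lambda-A_Z)(\chi f)$, and the Leibniz rule gives
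\[
\int\chi\rho\,(\lambda-A_Z)f\,\d\mm=\int gf\,\d\mm=\int R_Z^*g\,(\lambda-A_Z)f\,\d\mm.
\]
Thus $\chi\rho-R_Z^*g\in N\cap L^1=\{0\}$, whence $\|\chi\rho\|_{L^\infty}\leq\|g\|_{L^\infty}\leq c\,\Lip(\chi)\|\rho\|_{L^\infty}$. Taking $\chi:=(1-\sfd(\cdot,\bar x)/n)^+$ for a fixed $\bar x\in\X$ and letting $n\to\infty$ we get $\rho=0$.

For the last claim, pick $f_n$ with $(\lambda-A_Z)f_n\to(\lambda-A_Z)h$ and apply $R_Z$.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $\alpha_1,\alpha_2\in\R$ and let $Z_1$, $Z_2$ and $Z:=\alpha_1Z_1+\alpha_2Z_2$ be regular. Then every $h\in D(A_{Z_1})\cap D(A_{Z_2})$ belongs to $D(A_Z)$, and $A_Zh=\alpha_1A_{Z_1}h+\alpha_2A_{Z_2}h$.
\end{theorem}
\begin{proof}
Put $B:=\alpha_1A_{Z_1}+\alpha_2A_{Z_2}$, with domain $D(B):=D(A_{Z_1})\cap D(A_{Z_2})$. Clearly $B=A_Z$ on $\Lip_{bs}(\X)$. We claim that
\begin{equation}\label{eq:diss}
\|h\|_{L^1}\leq\|(\lambda-B)h\|_{L^1}\qquad\forall h\in D(B).
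\end{equation}
Let $\beta\in C^1(\R)$ be non-negative, with $\beta(0)=0$ and $\beta,\beta'$ bounded. Then
\[
\int\beta'(h)\,A_{Z_i}h\,\d\mm=-\int\beta(h)\,\div Z_i\,\d\mm\qquad\forall h\in D(A_{Z_i}),\quad i=1,2.
\]
For $h\in\Lip_{bs}(\X)$ this is \eqref{eq:div} applied to $\beta(h)$. For general $h$, take the $f_n$ given by Lemma \ref{le:core} for $Z_i$, converging also $\mm$-a.e. The left hand side passes to the limit because $\beta'$ is bounded and continuous. So does the right hand side, because the functions $\beta(f_n)$ are uniformly bounded and converge to $\beta(h)$ in $L^1$, hence in $L^2$. Taking the linear combination of the two identities, for $h\in D(B)$ we obtain
\[
\int\beta'(h)\,Bh\,\d\mm=-\int\beta(h)\,\div Z\,\d\mm\leq c\int\beta(h)\,\d\mm.
\]
Choose $\beta_k(s):=\int_0^{|s|}(1-e^{-kr})e^{-r/k}\,\d r$, so that $\beta_k(s)\leq|s|$, $|\beta_k'|\leq1$ and $\beta_k'\to\sign$ pointwise. In the limit we find $\int\sign(h)\,Bh\,\d\mm\leq c\|h\|_{L^1}$. Since $\lambda=c+1$, it follows that $\|h\|_{L^1}\leq\int\sign(h)(\lambda-B)h\,\d\mm$, which gives \eqref{eq:diss}.

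Now fix $h\in D(B)$ and put $g:=(\lambda-B)h$. By Lemma \ref{le:core} for $Z$ there are $f_n\in\Lip_{bs}(\X)$ such that $(\lambda-B)f_n=(\lambda-A_Z)f_n\to g$ in $L^1$. Then $f_n\to R_Zg$ by continuity of $R_Z$, and $f_n\to h$ by \eqref{eq:diss} applied to $h-f_n$. Therefore $h=R_Zg\in D(A_Z)$ and $(\lambda-A_Z)h=(\lambda-B)h$.
\end{proof}

\subsection{Derivatives on open sets}

Fix an open set $\Omega\subset\X$; real functions on $\Omega$ are extended by $0$ outside it. With the convention $\sfd(\cdot,\emptyset)=+\infty$, we put
\[
\Omega_t:=\{x\in\Omega:\sfd(x,\Omega^c)>ct\},
\]
and we write $C\Subset\Omega$ if $C$ is a bounded Borel set with $\sfd(C,\Omega^c)>0$. Countably many such sets cover $\Omega$. A \emph{cut-off} is a function $\chi\in\Lip_{bs}(\X)$ with $0\leq\chi\leq1$ and $\supp(\chi)\Subset\Omega$. If $C\Subset\Omega$ and $0<r<\sfd(C,\Omega^c)$, there is a cut-off equal to $1$ on the open $r$-neighbourhood of $C$.

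\begin{definition}
Let $Z$ be regular and $h\in L^\infty(\Omega)$. We say that $\partial_Zh$ exists, and equals $g$, if $\delta_th\to g$ in $L^1(C)$ as $t\downarrow0$ for every $C\Subset\Omega$.
\end{definition}

\begin{lemma}\label{le:local}
Let $Z$ be regular and $h\in L^\infty(\Omega)$. Then:
\begin{itemize}
\item[i)] $\partial_Zh$ exists if and only if $\chi h\in D(A_Z)$ for every cut-off $\chi$. In this case $A_Z(\chi h)=\chi\,\partial_Zh+h\,\d\chi(Z)$, and
\begin{equation}\label{eq:ftc}
\delta_th=M_t(\partial_Zh)\qquad\mm\text{-a.e.\ on }\Omega_t,\quad\forall t>0.
\end{equation}
\item[ii)] If $p\in(1,\infty)$ and $\limsup_{t\downarrow0}\|\delta_th\|_{L^p(C)}<\infty$ for every $C\Subset\Omega$, then $\partial_Zh$ exists.
\item[iii)] If $Z=\alpha_1Z_1+\alpha_2Z_2$ with $Z_1,Z_2$ regular, and $\partial_{Z_1}h$, $\partial_{Z_2}h$ exist, then $\partial_Zh$ exists and equals $\alpha_1\partial_{Z_1}h+\alpha_2\partial_{Z_2}h$.
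\end{itemize}
\end{lemma}
\begin{proof}\ \\
\noindent{\bf (i)} For a cut-off $\chi$ we have
\begin{equation}\label{eq:leib}
\delta_t(\chi h)=(\chi\circ\Fl_t)\,\delta_th+h\,\delta_t\chi.
\end{equation}
Here $|\delta_t\chi|\leq c\,\Lip(\chi)$, and for small $t$ both $\chi\circ\Fl_t$ and $\delta_t\chi$ vanish a.e.\ outside a fixed set $C\Subset\Omega$. Letting $t\downarrow0$ we get the `only if' part and the formula for $A_Z(\chi h)$.

Conversely, let $C\Subset\Omega$ and $ct<r<\sfd(C,\Omega^c)$, and take $\chi=1$ on the open $r$-neighbourhood $V$ of $C$. Almost every trajectory starting in $C$ stays in $V$ up to time $t$, so $\delta_th=\delta_t(\chi h)$ a.e.\ on $C$. Letting $t\downarrow0$ we get the `if' part. Moreover $A_Z(\chi h)=\partial_Zh$ a.e.\ on $V$, so the second identity in \eqref{eq:mean} gives \eqref{eq:ftc} on $C$. Countably many such sets $C$ cover $\Omega_t$.

\noindent{\bf (ii)} By \eqref{eq:leib}, for small $t$ the functions $\delta_t(\chi h)=A_ZM_t(\chi h)$ are bounded in $L^p$ and vanish outside a fixed bounded set. Along some sequence $t_j\downarrow0$ they converge weakly in $L^p$, hence weakly in $L^1$. Since $M_t(\chi h)\to\chi h$ and the graph of $A_Z$ is weakly closed, $\chi h\in D(A_Z)$. Now use $(i)$.

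\noindent{\bf (iii)} Apply Theorem \ref{thm:linear} to the functions $\chi h$ and use $(i)$.
\end{proof}

\section{Directional energy}

\subsection{The density of the energy}

Let $(\Y,\sfd_\Y,\bar y)$ be a pointed complete metric space and $p\in(1,\infty)$. Let $u\in L^p(\Omega,\Y_{\bar y})$, that is, $u:\Omega\to\Y$ is Borel and essentially separably valued, with $\sfd_\Y(u,\bar y)\in L^p(\Omega)$. For $Z$ regular and $t>0$ put
\[
q_t(x):=\frac{\sfd_\Y\big(u(\Fl^Z_t(x)),u(x)\big)}{t}\quad\text{if }x,\Fl_t^Z(x)\in\Omega,\qquad q_t(x):=0\quad\text{otherwise}.
\]
The following is the definition given in \cite{GT21}, after \cite{KS93}.

\begin{definition}
The energy of $u$ along $Z$ is
\[
E^Z_p[u,\Omega]:=\sup_\varphi\ \limsup_{t\downarrow0}\int\varphi\,q_t^p\,\d\mm,
\]
where $\varphi$ ranges over the continuous functions $\X\to[0,1]$ with $\sfd(\supp(\varphi),\Omega^c)>0$. We write $u\in\KS Z(\Omega,\Y_{\bar y})$ if it is finite.
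\end{definition}

Let $\F$ be the set of $1$-Lipschitz functions in $\Lip_{bs}(\Y)$.

\begin{theorem}\label{thm:density}
Let $Z$ be regular and $u\in L^p(\Omega,\Y_{\bar y})$. The following are equivalent:
\begin{itemize}
\item[i)] $u\in\KS Z(\Omega,\Y_{\bar y})$.
\item[ii)] $\partial_Z(f\circ u)$ exists for every $f\in\Lip_{bs}(\Y)$, and the function
\begin{equation}\label{eq:sup}
H:=\esssup_{f\in\F}\ \partial_Z(f\circ u)
\end{equation}
belongs to $L^p(\Omega)$.
\end{itemize}
If these hold, then $\|q_t-H\|_{L^p(\Omega_t)}\to0$ as $t\downarrow0$, and $E^Z_p[u,\Omega]=\int_\Omega H^p\,\d\mm$.
\end{theorem}
\begin{proof}
For $f\in\Lip_{bs}(\Y)$ we have
\begin{equation}\label{eq:trivial}
|\delta_t(f\circ u)|\leq\Lip(f)\,q_t\qquad\mm\text{-a.e.\ on }\Omega_t.
\end{equation}
Suppose that all the derivatives $\partial_Z(f\circ u)$ exist. Then $H\geq0$ is the supremum of countably many of them, and a diagonal argument in \eqref{eq:trivial} shows that
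\begin{equation}\label{eq:lower}
\text{every sequence $t_j\downarrow0$ has a subsequence along which }H\leq\liminf_{j}q_{t_j}\quad\mm\text{-a.e.\ on }\Omega.
\end{equation}

\noindent{$\mathbf{(i)\Rightarrow(ii)}$} Taking a cut-off as $\varphi$, we see that $\limsup_{t\downarrow0}\int_Cq_t^p\,\d\mm\leq E^Z_p[u,\Omega]$ for every $C\Subset\Omega$. Hence the derivatives exist, by \eqref{eq:trivial} and Lemma \ref{le:local}$(ii)$. By \eqref{eq:lower} and Fatou's lemma, $\int_CH^p\,\d\mm\leq E^Z_p[u,\Omega]$ for every $C\Subset\Omega$, so $H\in L^p(\Omega)$.

\noindent{$\mathbf{(ii)\Rightarrow(i)}$ \bf and last statements} By \eqref{eq:ftc}, for every $f\in\F$ we have $\delta_t(f\circ u)\leq M_tH$ a.e.\ on $\Omega_t$. Let $\{y_n\}\subset\Y$ be a countable set whose closure contains almost all values of $u$. For $y,y'$ in this closure, $\sfd_\Y(y,y')$ is the supremum of $f(y)-f(y')$ over the countably many functions $f=(k-\sfd_\Y(\cdot,y_n))^+\in\F$, $k,n\in\N$. Therefore $q_t\leq M_tH$ a.e.\ on $\Omega_t$, and so
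\[
|q_t-H|\leq(H-q_t)^++|M_tH-H|\qquad\mm\text{-a.e.\ on }\Omega_t.
\]
Both terms on the right tend to $0$ in $L^p(\Omega)$: the first by \eqref{eq:lower} and dominated convergence, the second by strong continuity of the semigroup. The support of any admissible $\varphi$ lies in $\Omega_t$ for small $t$. Thus $\int\varphi\,q_t^p\,\d\mm\to\int\varphi H^p\,\d\mm$, and we conclude by taking the supremum over $\varphi$.
\end{proof}

\begin{definition}
For $u\in\KS Z(\Omega,\Y_{\bar y})$ we denote by $|\d u(Z)|$ the limit $H$ of the functions $q_t$.
\end{definition}
By the semigroup law, $q_t\circ\Fl_s(x)$ is the incremental ratio at time $s$ of the curve $s\mapsto u(\Fl_s(x))$. So $H\circ\Fl_s$ is the speed of this curve, which is how $|\d u(Z)|$ is introduced in \cite{GT21}. Notice also that if $\Omega'\subset\Omega$ is open, then the restriction of $u$ belongs to $\KS Z(\Omega',\Y_{\bar y})$, with the same $|\d u(Z)|$.

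\subsection{Triangle inequality}

\begin{theorem}\label{thm:triangle}
Let $\alpha_1,\alpha_2\in\R$, let $Z_1$, $Z_2$ and $Z:=\alpha_1Z_1+\alpha_2Z_2$ be regular, and let $u\in\KS{Z_1}(\Omega,\Y_{\bar y})\cap\KS{Z_2}(\Omega,\Y_{\bar y})$. Then $u\in\KS Z(\Omega,\Y_{\bar y})$, it holds
\begin{equation}\label{eq:lin}
\partial_Z(f\circ u)=\alpha_1\partial_{Z_1}(f\circ u)+\alpha_2\partial_{Z_2}(f\circ u)\qquad\forall f\in\Lip_{bs}(\Y),
\end{equation}
and $|\d u(Z)|\leq|\alpha_1|\,|\d u(Z_1)|+|\alpha_2|\,|\d u(Z_2)|$ $\mm$-a.e.\ on $\Omega$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:density} and Lemma \ref{le:local}$(iii)$, the derivative $\partial_Z(f\circ u)$ exists and is given by \eqref{eq:lin}. Since $\F=-\F$, for $f\in\F$ it is at most $|\alpha_1|\,|\d u(Z_1)|+|\alpha_2|\,|\d u(Z_2)|\in L^p(\Omega)$. Apply Theorem \ref{thm:density} again.
\end{proof}

\subsection{Parallelogram identity}

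It remains to replace the Lipschitz constant in the bound $|\partial_Z(f\circ u)|\leq\Lip(f)\,|\d u(Z)|$ with the weak upper gradient of $f$.

\begin{lemma}\label{le:chain}
Let $\Y$ be complete and separable, $0<\mm(\Omega)<\infty$, $Z$ regular and $u\in\KSt Z(\Omega,\Y_{\bar y})$. Equip $\Y$ with the measure $\mu:=u_*(\mm|_\Omega)$. Then for every $f\in\Lip_{bs}(\Y)$
\begin{equation}\label{eq:chain}
|\partial_Z(f\circ u)|\leq(|Df|\circ u)\,|\d u(Z)|\qquad\mm\text{-a.e.\ on }\Omega.
\end{equation}
\end{lemma}
\begin{proof}
Put $H:=|\d u(Z)|$ and choose $t_j\downarrow0$ such that $\delta_{t_j}(f\circ u)\to\partial_Z(f\circ u)$ and $q_{t_j}\to H$ a.e.\ on $\Omega$. For a.e.\ $x\in\Omega$ we then have $u(\Fl_{t_j}(x))\to u(x)$, and the definition of $\lip f$ gives
\begin{equation}\label{eq:lip}
|\partial_Z(f\circ u)|\leq(\lip f\circ u)\,H\qquad\mm\text{-a.e.\ on }\Omega.
\end{equation}
Take $f_n$ as in \eqref{eq:relax}, and put $G_n:=(\lip f_n\circ u)H$ and $G:=(|Df|\circ u)H$. By the choice of $\mu$ and H\"older's inequality, $f_n\circ u\to f\circ u$ and $G_n\to G$ in $L^1(\Omega)$. By \eqref{eq:ftc} and \eqref{eq:lip} for $f_n$ we have $|\delta_t(f_n\circ u)|\leq M_tG_n$ a.e.\ on $\Omega_t$. Both $\delta_t$ and $M_t$ are bounded on $L^1$, so $|\delta_t(f\circ u)|\leq M_tG$ a.e.\ on $\Omega_t$. Now let $t\downarrow0$.
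\end{proof}

\begin{theorem}\label{thm:par}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space, $\Omega\subset\X$ open and $(\Y,\sfd_\Y,\bar y)$ a pointed universally infinitesimally Hilbertian space. Let $Z_1$, $Z_2$ and $Z_1-Z_2$ be regular, and let $u\in\KSt{Z_1}(\Omega,\Y_{\bar y})\cap\KSt{Z_2}(\Omega,\Y_{\bar y})$. Then $u\in\KSt{Z_1+Z_2}(\Omega,\Y_{\bar y})\cap\KSt{Z_1-Z_2}(\Omega,\Y_{\bar y})$ and
\[
|\d u(Z_1+Z_2)|^2+|\d u(Z_1-Z_2)|^2=2\big(|\d u(Z_1)|^2+|\d u(Z_2)|^2\big)\qquad\mm\text{-a.e.\ on }\Omega.
\]
\end{theorem}
\begin{proof}
The first claim is contained in Theorem \ref{thm:triangle}. For the identity, intersecting $\Omega$ with balls we may assume that $0<\mm(\Omega)<\infty$. Then \eqref{eq:hilb} holds for $\mu:=u_*(\mm|_\Omega)$. Put $Z_\pm:=Z_1\pm Z_2$ and
\[
L_if:=\partial_{Z_i}(f\circ u),\qquad H_i:=|\d u(Z_i)|=\esssup_{f\in\F}L_if,\qquad i\in\{1,2,+,-\}.
\]
The maps $L_i$ are linear, and $L_\pm=L_1\pm L_2$ by \eqref{eq:lin}. Let $f,g\in\F$ and $a,b\geq0$. Using \eqref{eq:chain} with the Cauchy-Schwarz inequality, and then \eqref{eq:hilb} with $|Df|,|Dg|\leq1$, we get
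\[
\begin{split}
aL_+f+bL_-g&=L_1(af+bg)+L_2(af-bg)\\
&\leq\big(H_1^2+H_2^2\big)^{1/2}\,\big(|D(af+bg)|^2+|D(af-bg)|^2\big)^{1/2}\circ u\\
&\leq\big(H_1^2+H_2^2\big)^{1/2}\big(2a^2+2b^2\big)^{1/2}
\end{split}
\]
a.e.\ on $\Omega$. Taking the essential supremum in $f$ and then in $g$, we see that $aH_++bH_-$ obeys the same bound. At a.e.\ point this holds for all rational $a,b\geq0$, hence for all real $a,b\geq0$. The choice $(a,b)=(H_+,H_-)$ gives
\[
H_+^2+H_-^2\leq2(H_1^2+H_2^2).
\]
Now repeat the computation with $(L_+,L_-)$ in place of $(L_1,L_2)$. Their sum and difference are $2L_1$ and $2L_2$, so we obtain $4H_1^2+4H_2^2\leq2(H_+^2+H_-^2)$, which is the opposite inequality.
\end{proof}

\begin{remark}\label{rem:nonreg}
If $Z_1-Z_2$ is not regular, Theorem \ref{thm:AT} does not provide a flow for it. We can still put $L_-:=L_1-L_2$ and define $|\d u(Z_1-Z_2)|$ as $H_-:=\esssup_{f\in\F}L_-f\in L^2(\Omega)$; by Theorem \ref{thm:triangle} this extends the previous definition. The parallelogram identity remains true. In view of the proof above, we only need to check that $|L_-f|\leq(|Df|\circ u)H_-$ for $f\in\Lip_{bs}(\Y)$.

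Let $U\subset\Y$ be an open ball and $\ell>\Lip(f|_U)$. By McShane's theorem and a truncation, $f|_U$ has an $\ell$-Lipschitz extension $\tilde f\in\Lip_{bs}(\Y)$. By \eqref{eq:lip} for $Z_1$ and $Z_2$ we have $L_-(f-\tilde f)=0$ a.e.\ on $u^{-1}(U)$, so $|L_-f|\leq\ell H_-$ a.e.\ there. Letting $U$ run over a countable base, we get
\[
|L_-f|\leq(\lip_af\circ u)\,H_-,\qquad\text{where}\quad\lip_af(y):=\inf_{r>0}\Lip(f|_{B_r(y)}).
\]
By \cite{AGS13}, \eqref{eq:relax} also holds with $\lip_a$ in place of $\lip$. For such a sequence $f_n\to f$ in $W^{1,2}(\Y,\sfd_\Y,\mu)$, because this space is Hilbert. Hence $L_-f_n\to L_-f$ in $L^1(\Omega)$, by \eqref{eq:chain} for $Z_1$ and $Z_2$. It remains to write the last inequality for $f_n$ and let $n\to\infty$.
\end{remark}

\end{document}
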